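\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defin}{Definition}
\begin{document}
\title{Blow-Up and Global Solvability for the $p$-Adic Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the question of global solvability for the $p$-adic Navier-Stokes equation $u_t=uD^1u-\theta D^2u$, where $D^\alpha$ is Vladimirov's operator. A real solution with initial function in $L^1(\Qp)\cap L^2(\Qp)$ is global if and only if its integral over $\Qp$ never becomes positive. In particular, every nonzero initial function with nonnegative integral leads to blow-up, however small it is and however large the viscosity. Under a mild moment condition, we find the asymptotics of the logarithm of the lifespan of small solutions, with exact constants, and classify the global solutions by their behavior at large times. We obtain also a sharp blow-up criterion for the equation on a ball.
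\end{abstract}

\bigskip
{\bf Key words: }\ $p$-adic numbers; Vladimirov operator; $p$-adic Navier-Stokes equation; blow-up; lifespan; large time asymptotics

\medskip
{\bf MSC 2020}. Primary: 35B44. Secondary: 11S80; 35S10; 35B40.

\section{Introduction}

Evolution equations with a real time and a $p$-adic spatial variable model transport in hierarchical media, the points of the field $\Qp$ of $p$-adic numbers labeling the paths in a tree. Linear equations of this kind are well understood \cite{K,VVZ}. For nonlinear ones, global results are available mainly when there is some monotone structure, as for the $p$-adic porous medium equation \cite{KK18}.

This paper deals with the $p$-adic Navier-Stokes equation
\begin{equation}
\label{NS}
\frac{\partial u}{\partial t}=u\,D^1u-\theta D^2u,\quad t>0,\ x\in \Qp;\qquad u(0,x)=u_0(x).
\end{equation}
Here $u$ is real-valued, $\theta>0$ is the viscosity, and $D^\alpha$ is the Vladimirov operator. Oleschko and Khrennikov \cite{OK} derived Eq. (\ref{NS}) from a tree model of hydrodynamics \cite{BBTT}, as an equation for the mean velocity of a fluid in a network of capillaries. Khrennikov and Kochubei \cite{KK20} proved that its version on a ball has a unique strong $L^q$-solution, $1<q<\infty$, locally in time. An approach to solvability through wavelet expansions and Schauder's theorem was proposed in \cite{PK}. As far as we know, the question of which solutions exist for all time has remained open. Blow-up has been proved for other $p$-adic equations, containing a reaction term \cite{CGZ,CGTV}.

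We answer this question in terms of the mass $M(t)=\int_{\Qp}u(t,x)\,dx$. For any $u_0\in L^1\cap L^2$, the solution is global if and only if $M(t)\le 0$ throughout its existence (Theorem 1). Consequently, all nonzero data with $M(0)\ge 0$ blow up, while all nonpositive data give global solutions. Blow-up occurs also as soon as the integral of $u$ over a single ball exceeds $\theta(1+p^{-1})$, regardless of the values of $u$ elsewhere.

For data with a finite moment of some positive order we prove more. Let
\begin{equation}
\label{kappa}
\kappa=\frac{4p\log p}{p-1}.
\end{equation}
A global solution is either asymptotic to the heat kernel multiplied by $-\theta\kappa/\log t$, or it decays in $L^1$ at a power rate (Theorem 2). For $u_0=\varepsilon\varphi$, $\varepsilon\to+0$, the logarithm of the lifespan is asymptotic to $\theta\kappa/(\varepsilon\int\varphi)$ if $\int\varphi>0$, and to an explicit multiple of $\varepsilon^{-2}$ if $\int\varphi=0$, $\varphi\ne0$. If $\int\varphi<0$, the solution is global for small $\varepsilon$ (Theorem 3).

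This picture resembles that of the semilinear heat equation at Fujita's critical exponent \cite{F,Ha,LN}, but the usual proofs of blow-up do not carry over. The term $uD^1u$ has no sign and vanishes on constants. Where $u>0$, it acts as a backward diffusion, stronger than the viscosity at large distances, which rules out comparison arguments.

We proceed as follows. After the preliminaries (Section 2), we construct in Section 3 local solutions in $L^1\cap L^2$ and show that they can be continued while the mass is bounded. Section 4 contains the central argument. It starts from the fact, used in \cite[Lemma 5]{KK18}, that the part of a function lying outside a ball contributes only a constant to its Vladimirov derivative on that ball. The mean values of $u$ over balls satisfy a system with a nonnegative remainder. A large mean value must then either blow up or be nearly matched by the mean value over a ball of radius proportional to $t$. We exclude the latter by a short time estimate on a single ball, similar in spirit to the local estimates of Jia and \v Sver\'ak \cite{JS} for the classical Navier-Stokes system.

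The main theorem is proved in Section 5. In Section 6 we combine it with the renormalization method of Bricmont, Kupiainen and Lin \cite{BKL} and obtain the asymptotic results. Section 7 treats the simpler problem on a ball considered in \cite{KK20}.

\section{Preliminaries}

{\it 2.1. Averaging over Balls and the Vladimirov Operator} \cite{K,VVZ}.

We write $|x|_p$ for the $p$-adic absolute value and normalize the Haar measure so that the measure $|B|$ of a ball $B=\{x:\ |x-x_0|_p\le p^n\}$ equals its radius $p^n$. Two balls are either disjoint or nested. Integrals without a domain are taken over $\Qp$, $\|\cdot\|_q$ is the norm of the real space $L^q=L^q(\Qp)$, and $(\cdot,\cdot)$ is the inner product of $L^2$. Test functions are locally constant functions with compact supports. The letters $C,c$ stand for positive constants, which may change from line to line.

For $k\in\mathbb Z$, let $P_k$ be the operator of averaging over the balls of radius $p^{-k}$, that is the convolution with $\delta_k=p^k\one_{\{|x|_p\le p^{-k}\}}$. It is a positive contraction in each $L^q$, and
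\begin{equation}
\label{Bern}
\|P_kf\|_\infty\le p^{k/q}\|f\|_q,\qquad \|P_kf\|_2\le p^{k/2}\|f\|_1 .
\end{equation}
Under the Fourier transform $f\mapsto\widehat f$, $P_k$ becomes the multiplication by the indicator of $\{|\xi|_p\le p^k\}$. Hence $Q_k=P_k-P_{k-1}$ are mutually orthogonal projections in $L^2$ with the sum $I$. Multiplication by a function constant on the balls of radius $p^{-k}$ commutes with $P_j$ for $j\ge k$, thus with $Q_j$ for $j>k$.

The Vladimirov operator $D^\alpha$, $\alpha>0$, has the symbol $|\xi|_p^\alpha$, so that $D^\alpha=\sum_kp^{\alpha k}Q_k$. Comparing the coefficients of $Q_j$ we see that
\begin{equation}
\label{Abel}
D^\alpha P_k=(p^\alpha-1)\sum_{i<k}p^{\alpha i}(P_k-P_i),
\end{equation}
which is a bounded operator in each $L^q$. We put $D=D^1$,
$$
H=\{f\in L^2:\ Df\in L^2\},\qquad E(f)=(f,Df)=\sum_kp^k\|Q_kf\|_2^2 .
$$

\begin{lem}
If $f\in H$, then
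\begin{gather}
\|f-P_kf\|_\infty\le p^{-k/2}\|Df\|_2,\qquad \|f\|_\infty^2\le C\|f\|_2\|Df\|_2,\label{Agmon}\\
|(f^2,Df)|\le C\|f\|_2\,E(f)^{1/2}\,\|Df\|_2.\label{Lad}
\end{gather}
If in addition $f\in L^1$, then
\begin{equation}
\label{Nash}
\|f\|_2^4\le C\|f\|_1^2\,E(f).
\end{equation}
\end{lem}

{\it Proof}. Let $d_j=Q_jf$. By (\ref{Bern}), $\|d_j\|_\infty\le p^{j/2}\|d_j\|_2$. Summing over $j>k$ and using the Cauchy-Schwarz inequality we get the first estimate in (\ref{Agmon}). The second one and (\ref{Nash}) follow by optimizing over $k$ in
$$
\|f\|_\infty\le p^{k/2}\|f\|_2+p^{-k/2}\|Df\|_2,\qquad \|f\|_2^2\le p^k\|f\|_1^2+p^{-k}E(f).
$$
To prove (\ref{Lad}), write $f=a+h$ with $a=P_{k-1}f$. The function $ad_k$ lies in the range of $Q_k$, so that
$$
|(f^2,d_k)|=|2(a,d_k^2)+(h^2,d_k)|\le 3p^{k/2}\|f\|_2\sum_{j\ge k}\|d_j\|_2^2 .
$$
Multiplying by $p^k$ and summing we obtain $|(f^2,Df)|\le C\|f\|_2\sum_jp^{3j/2}\|d_j\|_2^2$, and the last sum does not exceed $E(f)^{1/2}\|Df\|_2$. $\qquad\blacksquare$

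\bigskip
{\it 2.2. The Heat Semigroup} \cite{KK18,K}.

The semigroup $S(t)=e^{-tD^2}$ has the representation
\begin{equation}
\label{heat}
S(t)=\sum_kc_k(t)P_k,\qquad c_k(t)=e^{-p^{2k}t}-e^{-p^{2k+2}t}.
\end{equation}
It is the convolution with the probability density $Z_t=\sum_kc_k(t)\delta_k$, and it is a strongly continuous contraction semigroup in $L^2$ and in $L^1$ (\cite{KK18}, Proposition 1).

For $0\le\sigma\le1$, let $X_\sigma$ be the Banach space with the norm
$$
\|f\|_{X_\sigma}=\|f\|_2+\int\max(1,|x|_p)^\sigma|f(x)|\,dx ,
$$
and let $X=X_0=L^1\cap L^2$. The norm of $P_k$ in $X_\sigma$ is at most $\max(1,p^{-k\sigma})$, and $P_kf\to f$ in $X_\sigma$ as $k\to\infty$. Since $\sum_kc_k(t)=1$ and $0<c_k(t)\le p^{2k+2}t$, it follows from (\ref{heat}) that $S(t)$ is strongly continuous in $X_\sigma$ too, with the norm at most $1+Ct$.

Denote $V_T=L^\infty(0,T;L^2)\cap L^2(0,T;H)$, with the norm
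$$
\|v\|_{V_T}=\|v\|_{L^\infty(0,T;L^2)}+\|Dv\|_{L^2(0,T;L^2)}.
$$
Let $f\in L^2$, $F\in L^1(0,T;L^2)$, and $v(t)=S(t)f+\int_0^tS(t-s)F(s)\,ds$. As for any nonnegative selfadjoint generator, $v\in V_T\cap C([0,T];L^2)$, the function $\|v(t)\|_2^2$ is absolutely continuous, and
\begin{equation}
\label{energy}
\frac12\frac{d}{dt}\|v\|_2^2+\|Dv\|_2^2=(F,v).
\end{equation}
We have $\int_0^\infty\|DS(t)f\|_2^2\,dt=\frac12\|f\|_2^2$ and
$$
\|DS(t)f\|_\infty\le\sum_kp^{3k/2}e^{-p^{2k}t}\|f\|_2\le Ct^{-3/4}\|f\|_2 .
$$
Therefore, by Minkowski's inequality,
\begin{equation}
\label{lin}
\|v\|_{V_T}+T^{-1/4}\int_0^T\|Dv\|_\infty\,dt\le C\left(\|f\|_2+\|F\|_{L^1(0,T;L^2)}\right),
\end{equation}
where $C$ does not depend on $T$.

\section{The Cauchy Problem in $L^1\cap L^2$}

{\it 3.1. Local Solvability}.

By (\ref{Agmon}) and H\"older's inequality,
\begin{equation}
\label{bil}
\|uDv\|_{L^1(0,T;L^2)}\le T^{1/4}\|uDv\|_{L^{4/3}(0,T;L^2)}\le CT^{1/4}\|u\|_{V_T}\|v\|_{V_T}.
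\end{equation}
We work with weak solutions of finite energy.

\begin{defin}
A solution of the problem (\ref{NS}) on $[0,T]$ is a function $u\in V_T$ such that, for every test function $\psi$ and almost all $t\in[0,T]$,
$$
(u(t),\psi)=(u_0,\psi)+\int_0^t\left[(uDu,\psi)-\theta(u,D^2\psi)\right]ds .
$$
\end{defin}

The substitution $u(t,x)=\theta v(\theta t,x)$ reduces Eq. (\ref{NS}) to the case $\theta=1$. We state the theorems for any $\theta>0$, and assume $\theta=1$ in all the other statements and in the proofs.

Taking $\psi$ in the ranges of the projections $Q_k$ we see that a function $u\in V_T$ is a solution if and only if
\begin{equation}
\label{Duh}
u(t)=S(t)u_0+\int_0^tS(t-s)\,(uDu)(s)\,ds .
\end{equation}
We always use its representative continuous in $L^2$.

Eq. (\ref{NS}) is invariant under translations. It has also a scaling symmetry. Let $(\Lambda_nf)(x)=p^nf(p^{-n}x)$, $n\in\mathbb Z$. This operator preserves the integral and the $L^1$-norm, $\|\Lambda_nf\|_2^2=p^n\|f\|_2^2$, and $D\Lambda_n=p^n\Lambda_nD$. If $u(t)$ is a solution, so is $\Lambda_nu(p^{2n}t)$.

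\begin{prop}
For each $u_0\in L^2$, the problem (\ref{NS}) has a unique maximal solution. Its lifespan $T_*=T_*(u_0)\in(0,\infty]$ satisfies $T_*\ge c\|u_0\|_2^{-4}$. If $u_0\in X_\sigma$ and $T<T_*(u_0)$, then $T_*>T$ in a neighborhood of $u_0$ in $X_\sigma$, and the solution map is continuous from this neighborhood to $C([0,T];X_\sigma)$. If $u_0\le0$, then $u\le0$.
\end{prop}

{\it Proof}. By (\ref{lin}) and (\ref{bil}), if $T^{1/4}\|u_0\|_2$ is small enough, the right-hand side of (\ref{Duh}) is a contraction of a ball of radius $C\|u_0\|_2$ in $V_T$. Its fixed point is a Lipschitz function of $u_0$. Two solutions $u,v\in V_T$ with the same initial function satisfy, for $t\le T$,
$$
\|u-v\|_{V_t}\le Ct^{1/4}(\|u\|_{V_T}+\|v\|_{V_T})\|u-v\|_{V_t}.
$$
Proceeding by steps in time we get uniqueness, the maximal solution, and its continuous dependence in $V_T$ on $u_0\in L^2$ for $T<T_*(u_0)$.

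By (\ref{lin}), the function $W=Du$ satisfies $\int_0^T\|W\|_\infty dt<\infty$ and depends continuously on $u_0$ in this norm. Consider the linear equation
\begin{equation}
\label{pot}
v(t)=S(t)u_0+\int_0^tS(t-s)\,W(s)v(s)\,ds .
\end{equation}
Successive approximations and Gronwall's lemma show that it has a unique solution in $C([0,T];L^2)$, and also in $C([0,T];X_\sigma)$ if $u_0\in X_\sigma$, depending continuously on $u_0$ and $W$. This solution is $u$.

Finally, let $h(t)=\int_0^t\|W\|_\infty ds$. The function $e^hu$ solves (\ref{pot}) with $W+h'\ge0$ in place of $W$. If $u_0\le0$, all the successive approximations for that equation are nonpositive. $\qquad\blacksquare$

\medskip
If $T_*<\infty$, we say that the solution blows up. In this case
\begin{equation}
\label{rate}
\|u(t)\|_2\ge c\,(T_*-t)^{-1/4},
\end{equation}
so that $u$ has no continuation of finite energy.

\bigskip
{\it 3.2. The Mass}.

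The next estimate is an analog of Ladyzhenskaya's argument for two-dimensional flows \cite{La}. The special feature of Eq. (\ref{NS}) is that the scale invariant integral controlling the solution equals the increment of its mass.

\begin{prop}
Let $u_0\in X$. For $0\le s\le t<T_*$,
\begin{gather}
M(t)-M(s)=\int_s^tE(u(t'))\,dt',\label{mass}\\
\|u(t)\|_2^2\le\|u(s)\|_2^2\,e^{C(M(t)-M(s))}.\label{gron}
\end{gather}
In particular, $M$ is nondecreasing, and if $T_*<\infty$, then $M(t)\to+\infty$ as $t\to T_*$.
\end{prop}

{\it Proof}. Since $uDu\in L^1(0,t;L^1)$ and $S(t)$ preserves integrals, integration of (\ref{Duh}) in $x$ gives (\ref{mass}). By (\ref{energy}) and (\ref{Lad}),
$$
\frac{d}{dt}\|u\|_2^2=2(u^2,Du)-2\|Du\|_2^2\le C\,E(u)\|u\|_2^2 ,
$$
which implies (\ref{gron}). The last assertion follows from (\ref{rate}). $\qquad\blacksquare$

\section{Mean Values over $p$-Adic Balls}

{\it 4.1. The Averaged Equation}.

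In this section $u_0\in X$ and $a_k(t,\cdot)=P_ku(t)$. For a ball $B$ of radius $p^{-k}$, we denote $w_B=\one_B(u-a_k)$.

\begin{prop}
The function $a_k$ is locally absolutely continuous on $[0,T_*)$ with values in $L^1$, and for almost all $t$
\begin{equation}
\label{avg}
\frac{\partial a_k}{\partial t}=(p-1)\sum_{i<k}p^i\left(a_k-(p+1)p^i\right)(a_k-a_i)+e_k ,
\end{equation}
where $e_k=p^kE(w_B)$ on each ball $B$ of radius $p^{-k}$. In particular, $0\le e_k\le p^kE(u)$.
\end{prop}

{\it Proof}. Applying $P_k$ to (\ref{Duh}) and using the boundedness of $D^2P_k$ we get the absolute continuity and the equality $\partial_ta_k=P_k(uDu)-D^2a_k$.

The operator $\one_B(I-P_k)$ is an orthogonal projection. It commutes with $Q_j$ for $j>k$, and both its products with $Q_j$ vanish for $j\le k$. Hence it commutes with $D$ and $S(t)$. On $B$ we have
\begin{equation}
\label{split}
u=a_k+w_B,\qquad Du=Da_k+Dw_B ,
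\end{equation}
where $a_k$ and $Da_k$ are constant on $B$, while $w_B$ and $Dw_B$ are supported in $B$ and have zero integrals. Thus $P_k(uDu)=a_kDa_k+e_k$, and
\begin{equation}
\label{avg2}
\partial_ta_k=a_kDa_k-D^2a_k+e_k .
\end{equation}
Substituting (\ref{Abel}) with $\alpha=1,2$ we obtain (\ref{avg}). Finally, $\sum_BE(w_B)=E(u-a_k)\le E(u)$. $\qquad\blacksquare$

\begin{lem}
Let $u^-=\max(-u,0)$. For $t<T_*$ we have $\|u^-(t)\|_1\le\|u_0^-\|_1$. Consequently,
\begin{equation}
\label{low}
a_k(t,x)\ge-p^k\|u_0\|_1,\qquad \|u(t)\|_1\le M(t)+2\|u_0\|_1 .
\end{equation}
\end{lem}

{\it Proof}. Put $a=a_k$. By (\ref{avg2}),
$$
\frac{d}{dt}\|a^-\|_1\le(a^-,Da)+\int_{\{a<0\}}D^2a\,dx .
$$
Both terms on the right are nonpositive by (\ref{Abel}), because for $i<k$
\begin{gather*}
(a^-,a-P_ia)\le-\|a^-\|_2^2+(a^-,P_ia^-)\le0,\\
\int_{\{a<0\}}(a-P_ia)\,dx\le-\|a^-\|_1+\|P_ia^-\|_1=0 .
\end{gather*}
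Integrating in $t$ and letting $k\to\infty$ we get the assertion. $\qquad\blacksquare$

\bigskip
{\it 4.2. An Estimate on a Single Ball}.

The following lemma requires no upper bound for the solution outside the ball.

\begin{lem}
Let $G\ge\|u_0\|_1+4$ and $\tau=1/(8G^2)$. If a ball $B$ is such that
\begin{equation}
\label{good}
|B|\int_Bu_0^2\,dx\le\frac1{64},
\end{equation}
then $\int_Bu(t,x)\,dx\le3$ for all $t<T_*$ with $t\le\tau|B|^2$.
\end{lem}

{\it Proof}. The statement is invariant under translations and scaling, so we may assume that $B$ is the unit ball. Denote by $a(t)$ and $b(t)$ the values of $a_0$ and $Da_0$ on $B$, and put $w=w_B$, $y=\|w\|_2^2$. By (\ref{good}), $|a(0)|\le1/8$ and $y(0)\le1/64$.

Suppose that $a\le4$ and $y\le1/16$ on $[0,t_1]$, where $t_1\le\tau$, $t_1<T_*$. It follows from (\ref{low}) that, on this interval, $|a|\le G$ and $a-a_i\le G$ on $B$ for all $i<0$. Since $(p-1)\sum_{i<0}p^i=1$, the formula (\ref{Abel}) gives $b\le G$.

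Applying the projection $\one_B(I-P_0)$ to (\ref{Duh}) and using (\ref{energy}), (\ref{split}), we find that
$$
\frac12y'+\|Dw\|_2^2=\int_Bw(a+w)(b+Dw)\,dx=a(w,Dw)+by+(w^2,Dw).
$$
Here $a(w,Dw)\le G^2y+\frac14\|Dw\|_2^2$. By (\ref{Agmon}), $\|w\|_\infty\le\|Dw\|_2$, so that
$$
(w^2,Dw)\le y^{1/2}\|Dw\|_2^2\le\tfrac14\|Dw\|_2^2 .
$$
Thus $y'+\|Dw\|_2^2\le4G^2y$, and by Gronwall's lemma
$$
y(t)+\int_0^t\|Dw\|_2^2\,ds\le\frac{e^{1/2}}{64}<\frac1{32},\qquad t\le t_1 .
$$

Now consider (\ref{avg}) with $k=0$. On $B$ we have $e_0=E(w)\le\|Dw\|_2^2$. At the moments when $a\ge2$, all the factors $a-(p+1)p^i$, $i<0$, lie in $[0,4]$, whence $a'\le4G+\|Dw\|_2^2$. Therefore
$$
a(t)\le2+4G\tau+\frac1{32}<3,\qquad t\le t_1 .
$$
Both assumed bounds have been strictly improved, and the lemma follows by continuity. $\qquad\blacksquare$

\bigskip
{\it 4.3. A Local Condition for Blow-Up}.

\begin{prop}
Let $u_0\in X$, and let $\int_Bu_0\,dx>1+p^{-1}$ for some ball $B$. Then $T_*(u_0)<\infty$. Moreover, $T_*$ is bounded in a neighborhood of $u_0$ in $X$.
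\end{prop}

{\it Proof}. Let $|B|=p^{-j}$ and $A(t)=\sup_xa_j(t,x)$. Then
$$
A(0)>(p+1)p^{j-1}>p^j .
$$
For $T<T_*$ the set $u([0,T])$ is compact in $L^1$, so that $a_j(t,x)\to0$ as $|x|_p\to\infty$, uniformly in $t\le T$. Hence, as long as $A>p^j$, the function $A$ is locally the maximum of finitely many absolutely continuous functions. For almost all such $t$ we have $A'(t)=\partial_ta_j(t,x_t)$, where $x_t$ is a point of maximum.

For $i<j$ we have $a_i=P_ia_j\le A$. While $A>(p+1)p^{j-1}$, all the terms in the right-hand side of (\ref{avg}), with $k=j$ and $x=x_t$, are therefore nonnegative. It follows that $A$ is nondecreasing on $[0,T_*)$. If $i\le j-2$, then $(p+1)p^i\le A/2$, and retaining a single term we get
\begin{equation}
\label{A}
A'(t)\ge\frac12\,p^iA(t)\left(A(t)-\sup_xa_i(t,x)\right).
\end{equation}

Let us choose $i$. Take $G=\|u_0\|_1+5$ and the corresponding $\tau$ from Lemma 3. Fix $s\in\mathbb N$ with $4p^{-s-j}<\tau$. For $k\in\mathbb Z$ put $\ell=p^{-k}$ and $i=2k+s$. Since $u_0\in L^2$, we can take $k$ negative and so large in absolute value that
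\begin{equation}
\label{choice}
i<k<j,\qquad 12p^k\le p^j,\qquad \frac1\ell+64\int_{|x|_p>\ell}u_0^2\,dx<\frac{p^{-s}}4 .
\end{equation}

Let $\Omega$ be the union of the balls of radius $\ell$ violating (\ref{good}). Apart from the one containing the origin, there are at most $64\ell\int_{|x|_p>\ell}u_0^2\,dx$ such balls. By (\ref{choice}),
$$
|\Omega|<\frac14\,p^{-s}\ell^2=\frac14\,p^{-i},
$$
so that $\Omega$ occupies less than a quarter of any ball of radius $p^{-i}$.

Suppose that $T_*>\tau\ell^2$, and let $t\le\tau\ell^2$. Outside $\Omega$, Lemma 3 gives $a_k\le3p^k\le p^j/4\le A/4$. On $\Omega$ we have $a_k\le A$. Hence $a_i=P_ia_k\le A/2$ everywhere, and (\ref{A}) yields $A'\ge p^iA^2/4$. Integrating we obtain
$$
0<\frac1{A(\tau\ell^2)}\le\frac1{A(0)}-\frac{p^i\tau\ell^2}4<p^{-j}-\frac{p^s\tau}4<0 .
$$
This contradiction shows that $T_*\le\tau\ell^2$. The same $B,G,s,k$ serve for all initial functions sufficiently close to $u_0$ in $X$. $\qquad\blacksquare$

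\section{Global Solvability: the Main Result}

\begin{teo}
Let $\theta>0$, $u_0\in L^1(\Qp)\cap L^2(\Qp)$, and let $u$ be the maximal solution of the problem (\ref{NS}). The following conditions are equivalent:
\begin{itemize}
\item[(i)] $T_*<\infty$;
\item[(ii)] $M(t)\to+\infty$ as $t\to T_*$;
\item[(iii)] $\int_Bu(t,x)\,dx>\theta(1+p^{-1})$ for some ball $B$ and some $t\in[0,T_*)$;
\item[(iv)] $M(t)>0$ for some $t\in[0,T_*)$.
\end{itemize}
The initial functions with these properties form an open subset of $L^1\cap L^2$, on which $T_*$ is locally bounded. Every global solution is bounded in $L^1$ and satisfies
\begin{equation}
\label{glob}
M(t)=-\int_t^\infty E(u(s))\,ds,\qquad t\ge0 .
\end{equation}
\end{teo}

{\it Proof}. By Proposition 2, (i) implies (ii). Taking a large ball we see that (ii) implies (iii), and (iii) implies (i) by Proposition 4 applied to the initial function $u(t)$. The openness and the local boundedness of $T_*$ follow from (iii) and Propositions 1 and 4. Clearly (ii) implies (iv), while (\ref{glob}) will show that (iv) implies (i).

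Thus let $T_*=\infty$. Since (iii) fails, $M(t)\le1+p^{-1}$ for all $t$. By (\ref{mass}) and (\ref{low}), there is a finite limit $M_\infty=\lim_{t\to\infty}M(t)$, and
\begin{equation}
\label{fin}
\int_0^\infty E(u(t))\,dt<\infty,\qquad\sup_t\|u(t)\|_1<\infty .
\end{equation}
It remains to prove that $M_\infty=0$.

Put
$$
\mu_k(t)=\int_{|x|_p\le p^{-k}}u(t,x)\,dx=p^{-k}a_k(t,0).
$$
By (\ref{fin}), $|a_i|\le Cp^i$ for all $i$ and $t$, and Proposition 3 gives
\begin{equation}
\label{mu}
|\mu_k'(t)|\le C_0p^{2k}+E(u(t)),
\end{equation}
with $C_0$ independent of $k$ and $t$.

Suppose that $M_\infty\ne0$, and let $\eta=|M_\infty|/24$. Choose $t_0$ such that $\int_{t_0}^\infty E(u)\,dt\le\eta$, and then $k_0$ such that $|\mu_k(t_0)-M(t_0)|\le\eta$ for $k\le k_0$. For $t>t_0$, let $k=k(t)$ be the largest integer with $C_0p^{2k}t\le\eta$. Then $p^{2k}\ge c/t$, and $k\le k_0$ for large $t$. For such $t$, it follows from (\ref{mass}) and (\ref{mu}) that
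$$
|\mu_k(t)-M_\infty|\le4\eta,\qquad|\mu_{k-1}(t)-M_\infty|\le4\eta .
$$
On the ball $\{|x|_p\le p^{-k}\}$ we have $Q_ku=p^k(\mu_k-p^{-1}\mu_{k-1})$, and
$$
|\mu_k-p^{-1}\mu_{k-1}|\ge\frac12|M_\infty|-6\eta=\frac14|M_\infty| .
$$
Therefore
$$
E(u(t))\ge p^k\|Q_ku(t)\|_2^2\ge\frac{p^{2k}M_\infty^2}{16}\ge\frac ct
$$
for almost all large $t$, which contradicts (\ref{fin}). $\qquad\blacksquare$

\begin{cor}
Let $\theta>0$ and $u_0\in L^1\cap L^2$. If $u_0\ne0$ and $\int u_0\,dx\ge0$, the solution blows up. If $u_0\le0$, the solution is global.
\end{cor}

{\it Proof}. In the first case $u(t)\ne0$ for small $t$, so that $E(u(t))>0$, and $M(t)>0$ for $t>0$ by (\ref{mass}). In the second case $u\le0$ by Proposition 1, and (iv) fails. $\qquad\blacksquare$

\section{Large Time Behavior and the Lifespan}

{\it 6.1. The Renormalization Map}.

In this section we fix $\sigma\in(0,1]$ and write $\|\cdot\|$ for the norm of $X_\sigma$. Following the scheme of \cite{BKL}, we alternate the evolution with rescaling. Let $m\in\mathbb N$, $L=p^m$, $T_0=L^2-1$. If $u$ is the solution with an initial function $f\in X_\sigma$ and $T_*(f)>T_0$, we put $Rf=\Lambda_mu(T_0)$. By the scaling symmetry,
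\begin{equation}
\label{iter}
f_n:=R^nf=\Lambda_{mn}u(t_n),\quad t_n=L^{2n}-1,\quad T_*(f)=t_n+L^{2n}T_*(f_n),
\end{equation}
whenever $t_n<T_*(f)$. The linear part of $R$ is
$$
R_0=\Lambda_mS(T_0)=S(1-L^{-2})\Lambda_m ,
$$
and $R_0Z_1=Z_1$.

\begin{lem}
If $m$ is large enough, then $\|R_0g\|\le\frac14\|g\|$ for all $g\in X_\sigma$ with $\int g\,dx=0$.
\end{lem}

{\it Proof}. The difference $\delta_k(\cdot-y)-\delta_k$ vanishes if $|y|_p\le p^{-k}$. Otherwise $1\le p^{k\sigma}|y|_p^\sigma$, and
$$
\|\delta_k(\cdot-y)-\delta_k\|\le2\left(p^{k/2}+1+|y|_p^\sigma\right)\le2|y|_p^\sigma\left(p^{k/2+k\sigma}+p^{k\sigma}+1\right).
$$
Multiplying by $c_k(t)$ and summing we get $\|Z_t(\cdot-y)-Z_t\|\le C|y|_p^\sigma$ for $\frac12\le t\le1$. Since $\Lambda_mg$ has zero integral, it follows that
$$
\|R_0g\|\le C\int|y|_p^\sigma|\Lambda_mg(y)|\,dy\le CL^{-\sigma}\|g\|,
$$
with $C$ independent of $m$. $\qquad\blacksquare$

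\medskip
We fix such an $m$; the constants below may depend on it. Note that the powers of $R_0$ are uniformly bounded in $X_\sigma$.

If $\|f\|_2$ is small enough, then by the proof of Proposition 1 we have $T_*(f)>T_0$ and
$$
\|u\|_{V_{T_0}}+\int_0^{T_0}\|Du\|_\infty\,dt\le C\|f\|_2 .
$$
Gronwall's lemma applied to (\ref{pot}) gives $\|u(t)\|\le C\|f\|$ on $[0,T_0]$, so that $\int_0^{T_0}\|uDu\|\,dt\le C\|f\|_2\|f\|$. By (\ref{Duh}) and (\ref{lin}),
\begin{equation}
\label{tame}
\sup_{t\le T_0}\|u(t)-S(t)f\|+\|u-S(\cdot)f\|_{V_{T_0}}\le C\|f\|_2\|f\| .
\end{equation}

To a function $f\in X_\sigma$ we attach the numbers
$$
M=\int f\,dx,\qquad\gamma=\|f-MZ_1\| .
$$
The sum $|M|+\gamma$ is equivalent to $\|f\|$. The same numbers for $Rf$ and $f_n$ are denoted by $\widetilde M,\widetilde\gamma$ and $M_n,\gamma_n$ respectively. For small $\|f\|_2$, Lemma 4, (\ref{tame}) and (\ref{mass}) imply
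\begin{gather}
\widetilde\gamma\le\tfrac14\gamma+C\|f\|_2\,(|M|+\gamma),\label{gam}\\
\widetilde M=M+q(f)+O(\|f\|^3),\qquad q(f)=\int_0^{T_0}E(S(t)f)\,dt .\label{q}
\end{gather}
Here $q$ is a bounded quadratic form on $L^2$. Since $\|Q_kZ_t\|_2^2=(1-p^{-1})p^ke^{-2p^{2k}t}$, its value at $Z_1$ is given by a telescoping sum:
\begin{equation}
\label{beta}
\beta:=q(Z_1)=\frac{1-p^{-1}}2\sum_k\left(e^{-2p^{2k}}-e^{-2p^{2(k+m)}}\right)=\frac{m(1-p^{-1})}2=\frac{2\log L}\kappa .
\end{equation}

By (\ref{gam}) and (\ref{q}), there are $C_1>0$ and $r_0\in(0,1)$ such that, for $|M|+\gamma\le r_0$, the function $Rf$ is defined and
\begin{equation}
\label{step}
\widetilde\gamma\le\tfrac12\gamma+C_1M^2,\qquad|\widetilde M-M-\beta M^2|\le C_1\left(|M|\gamma+\gamma^2+|M|^3\right).
\end{equation}
In particular, $\widetilde M^2\ge M^2-Cr_0(M^2+\gamma)$. Put $K=4C_1$ and $\rho=2/3$. Decreasing $r_0$ we obtain
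\begin{equation}
\label{slave}
\widetilde\gamma-K\widetilde M^2\le\rho\,(\gamma-KM^2)\qquad\text{for }|M|+\gamma\le r_0 .
\end{equation}

Choose $\eta\in(0,1)$ with $C_1(\eta+\eta^2)\le\beta/4$, and then $r>0$ with $4r\le r_0$, $4C_1r\le\min(\eta,\beta)$, $6\beta r\le1$. Consider the open sets
$$
U_\pm=\{f\in X_\sigma:\ 0<\pm M<r,\ \gamma<\eta|M|\}.
$$

\begin{prop}
{\rm (a)} If $f\in U_-$, then $T_*(f)=\infty$ and, as $n\to\infty$,
$$
M_n=-\frac1{\beta n}+O\left(\frac{\log n}{n^2}\right),\qquad\gamma_n=O(n^{-2}).
$$
{\rm (b)} Uniformly in $f\in U_+$,
$$
\log T_*(f)=\frac\kappa M+O\left(\log\frac1M\right).
$$
\end{prop}

{\it Proof}. If $f\in U_\pm$, then by (\ref{step}) and the choice of $\eta$ and $r$,
\begin{equation}
\label{cone}
\tfrac12\beta M^2\le\widetilde M-M\le\tfrac32\beta M^2\le\tfrac14|M|,\qquad\widetilde\gamma<\tfrac34\eta|M|\le\eta|\widetilde M| ,
\end{equation}
\begin{equation}
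\label{recip}
\frac1M-\frac1{\widetilde M}=\beta+O\left(|M|+\frac\gamma{|M|}\right).
\end{equation}

(a) By (\ref{cone}), $R$ maps $U_-$ into itself, so that the solution is global. Also, the increments of $1/|M_n|$ lie between $\beta/2$ and $2\beta$. Thus $|M_n|$ has the exact order $1/n$, and (\ref{slave}) gives $\gamma_n\le KM_n^2+\rho^n\gamma_0=O(n^{-2})$. Summing (\ref{recip}) we find that $-1/M_n=\beta n+O(\log n)$.

(b) By (\ref{cone}), there is a first index $\nu\ge1$ with $M_\nu\ge r$. We have $M_\nu\le2r$, and for $n<\nu$ we have $f_n\in U_+$ and $M_{n+1}/M_n\ge1+\beta M_n/2$. Taking logarithms we get $\sum_{n<\nu}M_n\le C\log(1/M)$. Since $\gamma_0\le M\le M_n$, it follows from (\ref{slave}) that $\gamma_n/M_n\le KM_n+\rho^n$. Now summation of (\ref{recip}) yields
\begin{equation}
\label{nu}
\beta\nu=\frac1M+O\left(\log\frac1M\right).
\end{equation}

Let us show that $T_*(f_\nu)$ is bounded uniformly in $f$. If $v$ is a solution with $v(0)\in U_+$, then $\|v(T_0)\|\le C$, and by (\ref{Duh}), (\ref{bil}) and H\"older's inequality,
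$$
\|(I-P_k)v(T_0)\|_2\le Ce^{-p^{2k}T_0}+\int_0^{T_0}e^{-p^{2k}(T_0-s)}\|vDv\|_2\,ds\le Cp^{-k/2},\quad k\ge0 .
$$
Let $h=v(T_0)$, and let $B$ be a ball containing the origin, $|B|\ge1$. Using (\ref{Bern}) we get
\begin{gather*}
\|h-\one_BP_kh\|_1\le C|B|^{-\sigma}+C|B|^{1/2}p^{-k/2},\\
\|h-\one_BP_kh\|_2\le Cp^{-k/2}+Cp^{k/2}|B|^{-\sigma}.
\end{gather*}
The operators $\one_BP_k$ have finite rank. Hence the functions $h$ form a relatively compact set in $L^1$ and in $L^2$, and $R(U_+)$ is relatively compact in $X$.

The elements of the closure of $R(U_+)$ in $X$ whose integrals are at least $r$ form a compact set containing $f_\nu$. By Theorem 1, $T_*$ is locally bounded, thus bounded, on this set. So (\ref{iter}) and (\ref{beta}) give $\log T_*(f)=2\nu\log L+O(1)=\kappa\beta\nu+O(1)$, and it remains to use (\ref{nu}). $\qquad\blacksquare$

\bigskip
{\it 6.2. Classification of Solutions}.

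No smallness is assumed in the next theorem.

\begin{teo}
Let $\theta>0$, $0<\sigma\le1$, $u_0\in X_\sigma$, and let $\kappa$ be given by (\ref{kappa}). Exactly one of the following alternatives holds:
\begin{itemize}
\item[(A)] the solution blows up;
\item[(B)] the solution is global and, as $t\to\infty$,
$$
\left\|u(t)+\frac{\theta\kappa}{\log t}\,Z_{\theta t}\right\|_1=O\left(\frac{\log\log t}{(\log t)^2}\right);
$$
\item[(C)] the solution is global and $\|u(t)\|_1=O(t^{-c})$ as $t\to\infty$, where $c=c(p,\sigma)>0$.
\end{itemize}
The initial functions of type (A) and those of type (B) form nonempty open subsets of $X_\sigma$. There exist nonzero initial functions of type (C).
\end{teo}

{\it Proof}. The alternatives obviously exclude each other. Let $T_*=\infty$ and $f_n=R^nu_0$. By Theorem 1, $M_n\le0$ and $M_n\to0$. For $t/2\le s\le t$, the inequalities (\ref{gron}), (\ref{Nash}) and (\ref{fin}) give $\|u(t)\|_2^4\le C\|u(s)\|_2^4\le CE(u(s))$. Hence
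$$
t\|u(t)\|_2^4\le C\int_{t/2}^tE(u(s))\,ds\longrightarrow0,\qquad t\to\infty ,
$$
and $\|f_n\|_2^4=(t_n+1)\|u(t_n)\|_2^4\to0$. By (\ref{gam}), $\gamma_{n+1}\le\frac12\gamma_n+|M_n|$ for large $n$, so that $\gamma_n\to0$. Now (\ref{slave}) applies for large $n$ and gives
\begin{equation}
\label{slave2}
\gamma_n\le KM_n^2+C\rho^n .
\end{equation}
Applying (\ref{tame}) to $f_n$ and scaling back we get also, for large $n$,
\begin{equation}
\label{between}
\|u(t)-M_nZ_{t+1}\|_1\le\gamma_n+C\|f_n\|^2,\qquad t_n\le t\le t_{n+1}.
\end{equation}

Suppose that $f_n\in U_-$ for some $n$. On $[t_n,t_{n+1}]$ we have $\log t=\kappa\beta n+O(1)$, and
$$
\|Z_{t+1}-Z_t\|_1\le2\sum_kp^{2k}e^{-p^{2k}t}\le C/t .
$$
Therefore Proposition 5(a) and (\ref{between}) imply (B).

If no $f_n$ belongs to $U_-$, then $|M_n|\le\gamma_n/\eta$ for large $n$. Since $\gamma_n\to0$, the first term on the right in (\ref{slave2}) is absorbed by the left-hand side. Thus $\|f_n\|=O(\rho^n)$, and (\ref{between}) implies (C).

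The set of data of type (A) is open and nonempty by Theorem 1. We have shown that (B) holds precisely when $R^nu_0$ is defined and belongs to $U_-$ for some $n$. By Proposition 1 this is an open condition, and it holds on $U_-$. These two disjoint open sets do not contain zero and cannot cover the connected set $X_\sigma\setminus\{0\}$, which proves the last assertion. $\qquad\blacksquare$

\bigskip
{\it 6.3. Small Initial Functions}.

\begin{teo}
Let $\theta>0$, $0<\sigma\le1$, $0\ne\varphi\in X_\sigma$, and $M_\varphi=\int\varphi\,dx$. Consider the problem (\ref{NS}) with $u_0=\varepsilon\varphi$, $\varepsilon\to+0$.
\begin{itemize}
\item[(a)] If $M_\varphi<0$, then for all small $\varepsilon$ the solution is global, of type (B).
\item[(b)] If $M_\varphi>0$, then
$$
\log T_*(\varepsilon\varphi)=\frac{\theta\kappa}{\varepsilon M_\varphi}+O\left(\log\frac1\varepsilon\right).
$$
\item[(c)] If $M_\varphi=0$, then $J=\int|\xi|_p^{-1}|\widehat\varphi(\xi)|^2\,d\xi\in(0,\infty)$, and
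$$
\lim_{\varepsilon\to+0}\varepsilon^2\log T_*(\varepsilon\varphi)=\frac{2\theta^2\kappa}J .
$$
\end{itemize}
\end{teo}

{\it Proof}. Let $f_n=R^n(\varepsilon\varphi)$. If $M_\varphi\ne0$, we use Lemma 4 to fix $n$ with $\|R_0^n\varphi-M_\varphi Z_1\|<\eta|M_\varphi|/2$. By (\ref{tame}), $f_n=\varepsilon R_0^n\varphi+O(\varepsilon^2)$ in $X_\sigma$. For small $\varepsilon$, this function belongs to $U_-$ or $U_+$ according to the sign of $M_\varphi$, and $M_n=\varepsilon M_\varphi+O(\varepsilon^2)$. Thus (a) and (b) follow from Proposition 5, (\ref{iter}) and the proof of Theorem 2.

Let $M_\varphi=0$. By scaling, $q(R_0^n\varphi)=\int_{t_n}^{t_{n+1}}E(S(t)\varphi)\,dt$, so that
$$
\sum_{n=0}^\infty q(R_0^n\varphi)=\int_0^\infty E(S(t)\varphi)\,dt=\frac12\sum_kp^{-k}\|Q_k\varphi\|_2^2=\frac J2 .
$$
The series on the left converges by Lemma 4, and $J>0$ since $\varphi\ne0$.

Let $n_0$ be the least integer with $\rho^{n_0}\le\varepsilon^2$; then $n_0=O(\log\frac1\varepsilon)$. We claim that, for small $\varepsilon$ and $n\le n_0$, the function $f_n$ is defined and
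\begin{equation}
\label{ind}
0\le M_n\le\varepsilon^{3/2},\qquad\gamma_n\le KM_n^2+\rho^n\varepsilon\|\varphi\| .
\end{equation}
This is true for $n=0$. If it holds up to some $n<n_0$, then (\ref{slave}) gives the second inequality for $n+1$. By (\ref{mass}) and (\ref{q}),
$$
0\le M_{n+1}\le C\sum_{i\le n}\|f_i\|^2\le C(\varepsilon^2+n_0\varepsilon^3)\le C\varepsilon^2 ,
$$
with constants independent of $n$ and $\varepsilon$. This proves (\ref{ind}) and shows that $\sum_{n<n_0}\|f_n\|^2\le C\varepsilon^2$.

Since the powers of $R_0$ are bounded, it follows from (\ref{tame}) that $\|f_n-\varepsilon R_0^n\varphi\|\le C\varepsilon^2$ for $n\le n_0$. Summing (\ref{q}) we obtain
$$
M_{n_0}=\varepsilon^2\sum_{n<n_0}q(R_0^n\varphi)+O(n_0\varepsilon^3)=\varepsilon^2\left(\frac J2+o(1)\right),
$$
while $\gamma_{n_0}=O(\varepsilon^3)$ by (\ref{ind}). Hence $f_{n_0}\in U_+$ for small $\varepsilon$. Proposition 5(b) and (\ref{iter}) give $\log T_*(\varepsilon\varphi)=\kappa/M_{n_0}+O(\log\frac1\varepsilon)$, which proves (c). $\qquad\blacksquare$

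\section{The Equation on a Ball}

Let $B_N=\{|x|_p\le p^N\}$. We identify a function on $B_N$ with its extension by zero and put $D_N^\alpha f=\one_{B_N}D^\alpha f$. The problem whose local solvability was proved in \cite{KK20} is
\begin{equation}
\label{ball}
\frac{\partial u}{\partial t}=u\,D_N^1u-\theta D_N^2u,\quad x\in B_N;\qquad u(0)=u_0 .
\end{equation}
On functions with zero integral, $D_N^\alpha$ coincides with $D^\alpha$. By (\ref{Abel}), it multiplies constants by
$$
\lambda_\alpha=\frac{p-1}{p^{\alpha+1}-1}\,p^{\alpha(1-N)},
$$
which is its least eigenvalue. We have also $(D_N^2f,f)=\|Df\|_2^2$. Therefore the identity (\ref{energy}) and the $V_T$-estimate in (\ref{lin}) hold for the semigroup $e^{-tD_N^2}$. The first paragraph of the proof of Proposition 1 then gives, for any $u_0\in L^2(B_N)$, a unique maximal solution of finite energy, which satisfies (\ref{rate}) if $T_*<\infty$.

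On a ball, the threshold for the mass is positive.

\begin{teo}
Let $\theta>0$ and $u_0\in L^2(B_N)$. The solution of (\ref{ball}) is global if and only if
$$
\int_{B_N}u(t,x)\,dx\le M_*:=\theta\,\frac{p^2+p}{p^2+p+1}\qquad\text{for all }t\in[0,T_*).
$$
The constant $p^{-N}M_*$ is a stationary solution. If $\|u_0\|_2$ is small enough, the solution is global and decays exponentially in $L^2$.
\end{teo}

{\it Proof}. Let $M(t)$ be the integral of $u(t)$ over $B_N$, and let $w=u-p^{-N}M\one_{B_N}$. Note that $M_*=p^N\lambda_2/\lambda_1$, so that $p^{-N}M_*$ is stationary. Integrating (\ref{ball}) we get
$$
M'=E(u)-\lambda_2M=p^{-N}\lambda_1M(M-M_*)+E(w).
$$
If $M>M_*$ at some moment, the second expression shows that $M$ cannot remain finite for all time.

If $M\le M_*$ on $[0,T_*)$, the first expression gives
$$
\int_0^tE(u)\,ds\le M_*-M(0)+\lambda_2M_*t .
$$
As in Proposition 2, $\frac d{dt}\|u\|_2^2\le CE(u)\|u\|_2^2$. Thus $\|u(t)\|_2$ is bounded on bounded intervals, and $T_*=\infty$.

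Finally, $\lambda_2\|u\|_2^2\le\|Du\|_2^2$, so that $E(u)\le C\|Du\|_2^2$, and (\ref{Lad}) gives
$$
\frac12\frac d{dt}\|u\|_2^2\le-(1-C\|u\|_2)\|Du\|_2^2 .
$$
This implies the last assertion. $\qquad\blacksquare$

\medskip
The solutions constructed in \cite{KK20} satisfy $D_N^2u\in C([0,T];L^q(B_N))$, $q>1$. By (\ref{Bern}), $u$ and $D_N^1u$ are then bounded, so these solutions have finite energy. In particular, their existence time is finite whenever $\int_{B_N}u_0\,dx>M_*$, and the constant $M_*$ cannot be lowered.

\end{document}
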